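# A short proof of the instanton gluing theorem by holonomy coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Feehan and Leness [FL, Theorem 3]: gluing gives a chart for the moduli space of anti-self-dual (ASD) connections near a boundary point with one bubble. We characterise the glued connection by finitely many holonomies. Existence is one contraction on fixed Banach spaces. Injectivity is read off from the holonomies. Surjectivity comes from a sup-norm estimate modulo exact forms. The hypothesis $H^0=0$ of [FL] is not needed.

## 1. Introduction

**Known proofs.** Instanton gluing is due to Taubes [T1, T2]. Donaldson [D1] and Donaldson–Kronheimer [DK, §§7.2, 7.3, 8.2] proved that it parametrises a whole neighbourhood of the limit; see also [M, F, C, D2]. The proof in [DK] builds a uniformly bounded right inverse on the connected sum and uses the method of continuity for surjectivity.

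Feehan and Leness use a preimage theorem for Banach manifolds with boundary. This requires estimates, up to the boundary, for the derivatives of the splicing map in every parameter. For these they draw on [F].

The closest argument to ours is Frøyshov's, for monopoles on long necks [Fr]. He avoids the method of continuity by using an *ungluing map*, which reads the gluing parameter as the holonomy across the neck. He works in weighted Sobolev spaces, splices right inverses from the pieces and from the cylinder, and applies the quantitative inverse function theorem twice.

**What is new.** The contribution is the proof, which rests on two devices.

1. Finitely many holonomies recover *all* the gluing data, including centre and scale. We therefore never estimate a derivative of the splicing map in the centre or scale.
2. A sup-norm estimate modulo exact forms (Lemma 3) follows directly from the Green kernels of the two closed summands. With a halving iteration, it replaces gauge fixing on the connected sum.

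No operator is inverted on the connected sum or on a cylinder. We use no weighted spaces, method of continuity, index formula or unique continuation. We quote no gluing theorem and no neck estimate.

**Borrowed ideas.** The ungluing viewpoint is Frøyshov's. Lemma 1 is familiar from holonomy perturbations [D2, Ch. 5]. Overlapping splices appear in [GS], and splitting the glued equation into a coupled system appears in [HT] and [FL]. Decay by the maximum principle is as in [FU], and the neck gauge is as in [U].

We do not treat the corollaries in [FL] on obstructions, general metrics, or differentiability at $\lambda=0$.

## 2. Statement

Let $X_0=X$ be a closed connected oriented Riemannian four-manifold, and let $X_1=\mathbb R^4\cup\{\infty\}$ be the round sphere. Let $G$ be a compact Lie group, realised as a group of unitary matrices. Throughout, $i\in\{0,1\}$ and $j=1-i$. Let $B_i$ be a smooth ASD connection on a $G$-bundle $P_i\to X_i$, with energy $e_i=\int|F_{B_i}|^2$ and stabiliser $\Gamma_i$.

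Identify $q=(x,\lambda)\in\mathbb R^4\times(0,\infty)$ with the map $z\mapsto x+\lambda z$. These maps form a group with identity $\mathbf 1=(0,1)$. For a non-flat connection $A$ on $S^4$, let $c(A)$ be the pair (mean, standard deviation) of the normalised measure $|F_A|^2d^4z$. Then
$$c(h^*A)=h^{-1}c(A)$$
for $h$ in this group. We call $A$ *centred* if $c(A)=\mathbf 1$.

**Hypotheses.** $B_1$ is centred, $H^2_{B_0}=\operatorname{coker}d^+_{B_0}=0$, and $X$ is conformally flat near a point $s_0$.

Put $s_1=\infty$. Fix oriented conformal coordinates $y$ on a ball about $s_0=0$. Trivialise $P_i$ near $s_i$ by radial $B_i$-parallel transport. The connection form of $B_i$ then vanishes at $s_i$, and $\Gamma_i$ acts by constants.

Let $\mathrm{Gl}=\operatorname{Isom}_G(P_0|_{s_0},P_1|_{s_1})\cong G$. For $\rho\in\mathrm{Gl}$, form $P_{\rho,q}\to X$ by using $q$ to paste $P_1$ into $P_0$ around $x$, with constant transition function $\rho$. Define
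$$S_i(\delta)=\{A:\ F_A^+=0,\ d_{B_i}^*(A-B_i)=0,\ \|A-B_i\|_{W^{1,2}}<\delta\}.$$
Let $S_1^\diamond(\delta)$ be the centred part of $S_1(\delta)$, and let $U$ be the $\delta$-ball about $s_0$. The parameter space is
$$\bar T=S_0(\delta)\times S_1^\diamond(\delta)\times\mathrm{Gl}\times U\times[0,\lambda_0),\qquad T=\bar T\cap\{\lambda>0\}.$$
Its points are written $t=(A_0,A_1,\rho,x,\lambda)$. The group $\Gamma=\Gamma_0\times\Gamma_1$ acts on the $A_i$ and by $\rho\mapsto\sigma_1\rho\sigma_0^{-1}$.

**Connections.** Fix $2<p<\infty$. As in [FL], the glued bundle depends on $(\rho,q)$. Let $\mathcal A$ be the space of $W^{1,p}$ connections on the bundles $P_{\rho,q}$; it is a smooth bundle of affine spaces. Put
$$\bar{\mathcal A}=\mathcal A\sqcup\big(\mathcal A(P_0)\times\mathcal A(P_1)\times\mathrm{Gl}\times U\big),$$
with Uhlenbeck convergence on both summands. That is, connections $A^n$ on $P_{\rho_n,q_n}$ tend to $(A_0,A_1,\rho,x)$ if $(\rho_n,q_n)\to(\rho,x,0)$, no energy is lost, and
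$$A^n\to A_0\ \text{ in }W^{1,p}_{\rm loc}(X\setminus\{x\}),\qquad q_n^*A^n\to A_1\ \text{ in }W^{1,p}_{\rm loc}(\mathbb R^4).\tag{a}$$

**Gauge classes.** Let $M$ be the moduli space of ASD $G$-connections over $X$ with energy $e_0+e_1$. By Chern–Weil theory, the moduli space of each $P_{\rho,q}$ is an open and closed part of $M$.

Fix a point $o_0\ne s_0$ in the coordinate ball, and put $o_1=0\in\mathbb R^4$, so that $q(o_1)=x$. Let $\tau(A)$ be parallel transport along the segment $\ell$ from $o_0$ to $x$. Its analogue for unglued data is
$$\tau(A_0,A_1,\rho,x)=\tau_1\circ\rho\circ\tau_0 .$$
Here $\tau_0$ is $A_0$-transport along $\ell$, and $\tau_1$ is $A_1$-transport from $\infty$ to $o_1$ along the ray with direction $o_0-x$.

A sequence $A^n$ in $M$ *converges along* $q_n\to(x,0)$ to $(A_0,A_1,\rho,x)$ if, for some smooth bundle identifications over exhaustions of $X\setminus\{x\}$ and $\mathbb R^4$, condition (a) holds with $p=8$ and
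$$\tau(A^n)\to\tau(A_0,A_1,\rho,x).\tag{b}$$
By (F3) below, (a) is the usual bubble-tree convergence to a tree with one bubble [F, §4]. Condition (b) records the gluing parameter, which [FL] retain on the boundary; compare the attaching map of [WY]. Since $G$ is compact, (a) implies (b) for some $\rho$ along a subsequence.

Let $\widehat M$ be the bubble-tree compactification. Bubbles do not disappear in limits. So a one-bubble point can be approached only from $M$, as above, or by one-bubble points whose data converge smoothly modulo gauge.

**Theorem.** *There are $\delta,\lambda_0>0$ and a map $\gamma:T\to\mathcal A$, all independent of $p$, such that $\gamma(t)$ is a smooth ASD connection on $P_{\rho,q}$ and the following hold.*

1. *The map $\gamma$ is a $C^1$ embedding. It remains one if the bundles $P_{\rho,q}$ with the same $\rho$ are identified in any smooth way.*
2. *It induces a homeomorphism from $T/\Gamma$ onto an open subset of $M$.*
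3. *Extended by the identity on $\{\lambda=0\}$, it is a topological embedding $\bar T\to\bar{\mathcal A}$.*
4. *The extension induces a homeomorphism from $\bar T/\Gamma$ onto an open neighbourhood of the boundary portion $\{\lambda=0\}$ in $\widehat M$. The image is also open if $\rho$ is forgotten on the boundary.*

These contain the four assertions of [FL, Theorem 3].

Locally in $\rho$, one can use a single bundle $P$, and $\gamma$ then embeds in $\mathcal A(P)$ (§8, Step 4). Globally this can be impossible. For $G=(SU(2)\times SU(2))\rtimes\mathbb Z/2$, gluing two instantons of charge $(1,2)$ on $S^4$ gives charge $(2,4)$ or $(3,3)$, depending on $\rho$.

## 3. Standard tools

**(F1) Slices** [DK, §4.2], [AHS, §6]. On the round sphere, $H^2_{B_1}=0$. For small $\delta$, the set $S_i(\delta)$ is a finite-dimensional manifold of smooth connections, with tangent space $\ker(d^+_{B_i}\oplus d^*_{B_i})$ at $B_i$. It is relatively compact in larger slices and shrinks to $B_i$ in $C^\infty$ as $\delta\to0$. An ASD connection close to a point of $S_i(\delta)$ is moved into $S_i(\delta)$ by a gauge transformation close to $1$.

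Smallness in $W^{1,2}\subset L^4$ suffices here, because it lets one absorb the quadratic term in the $W^{1,p}$ elliptic estimate for $2<p<4$.

**(F2) Green operators** [S, Ch. VI]. The right inverse $Q_i=d_{B_i}^{+*}(d_{B_i}^+d_{B_i}^{+*})^{-1}$ of $d^+_{B_i}$ is pseudodifferential of order $-1$. It maps $W^{k,p}$ to $W^{k+1,p}$, and its kernel is bounded by $C\operatorname{dist}(y,y')^{-3}$.

**(F3) Interior regularity** [DK, §§2.3, 4.4]. An ASD connection of small energy on a unit ball has $|F|\le C\|F\|_{L^2}$ at the centre. ASD connections that converge in $W^{1,p}_{\rm loc}$ converge in $C^\infty_{\rm loc}$ after gauge transformations.

**(F4) Weitzenböck formula** [FU]. On $\mathbb R\times S^3$, an ASD curvature satisfies $|\nabla^*\nabla F+2F|\le C|F|^2$. Hence $\Delta|F|\ge2|F|-C|F|^2$ wherever $F\ne0$, where $\Delta=\operatorname{div}\operatorname{grad}$.

We also use two elementary observations.

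**Transport.** Parallel transport $\tau$ along a path is a smooth function of the connection form in $L^1$, with bounded first and second derivatives. In a parallel frame,
$$\tau^{-1}D\tau(b)=-\int b.\tag{1}$$

**Patching.** An isomorphism $u$ between bundles with connections $A'$ and $A$ satisfies $|\nabla u|=|u\cdot A'-A|$. Let $u,v$ be two such isomorphisms over a connected shell of width and diameter comparable to $\eta$. Suppose $|\nabla u|,|\nabla v|\le\theta$, and $|u-v|\le\theta\eta$ at one point.

If $\theta\eta$ is small, then $v=ue^\zeta$ with $|\zeta|\le C\theta\eta$ and $|\nabla\zeta|\le C\theta$. For a cutoff $\chi$ with $|d\chi|\le C/\eta$, the isomorphism $ue^{\chi\zeta}$ interpolates between $u$ and $v$. Its covariant derivative is at most $C\theta$.

## 4. Holonomy coordinates

Fix a frame of $P_i$ at $o_i$. Evaluation there embeds $\Gamma_i$ in $G$.

**Lemma 1.** *There are $\delta_*>0$ and finitely many loops in $X_i\setminus\{s_i\}$, based at $o_i$, whose holonomies $H_i(A)\in G^m$ define an embedding*
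$$G\times_{\Gamma_i}S_i(\delta_*)\to G^m,\qquad[\sigma,A]\mapsto\sigma H_i(A)\sigma^{-1}.$$

*Proof.* Drop the index $i$. Every loop is a $C^1$ limit of loops avoiding $s$, so avoiding $s$ loses no information below.

An element of $G$ commuting with all holonomies of $B$ extends to a parallel automorphism, so it lies in $\Gamma$. Descending chains of closed subgroups of $G$ stabilise. Hence finitely many holonomies already have centraliser $\Gamma$. The map is then injective on the orbit $G/\Gamma$ of $[1,B]$.

By Hodge theory, the tangent space at $[1,B]$ is the finite-dimensional space
$$V=\ker d_B^+\big/\{d_B\xi:\xi(o)=0\},$$
and the derivative of our map is $DH$. Suppose $b$ fixes all holonomies to first order. By (1), $\xi(y)=\int_o^yb$ is independent of the path, and $b=d_B\xi$. So finitely many further loops make $DH$ injective on $V$.

By equivariance, the map is now injective and immersive along a compact orbit. It is therefore an embedding near that orbit. ∎

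Let $N_i$ be the image. Choose an equivariant tubular retraction $\pi_i$ onto $N_i$, and put $\Phi_i=\pi_i\circ H_i$. This depends only on the connection along the loops, and it equals $H_i$ on $S_i(\delta_*)$.

At $B_i$, the derivative $D\Phi_i$ identifies $V_i$ with the tangent space of $N_i$. So $L_i=(d^+_{B_i},D\Phi_i)$ satisfies
$$\ker L_i=\{d_{B_i}\xi:\xi(o_i)=0\}.\tag{2}$$
Let $J_i:V_i\to\ker d^+_{B_i}$ be a linear choice of smooth representatives. Then $L_i$ has the right inverse
$$R_i(f,v)=Q_if+J_i\big(v-D\Phi_i(Q_if)\big).\tag{3}$$

The function $c$ on $S_1(\delta_*)$ is smooth and $\Gamma_1$-invariant, so it defines a smooth $G$-invariant function on $N_1$. Composing with $\Phi_1$ gives a gauge-invariant function $\hat c$ of finitely many holonomies. For $A_1\in S_1^\diamond(\delta_*)$ and $h$ near $\mathbf 1$, (F1) gives
$$\hat c(h^*A_1)=c(h^*A_1)=h^{-1}.\tag{4}$$
In particular, $c$ is a submersion along $S_1^\diamond$, so $S_1^\diamond$ is a manifold.

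For a connection $A$ over $X$ with frames at $o_0$ and $x$, and for $t\in\bar T$, put
$$\Phi_q(A)=\big(\Phi_0(A),\ \Phi_1(q^*A),\ \tau(A)\big),\qquad \Phi(t)=\big(H_0(A_0),\ H_1(A_1),\ \tau_t\big),$$
where $\tau_t=\tau(A_0,A_1,\rho,x)$. We will construct $\gamma(t)$ as an ASD solution of $\Phi_q(A)=\Phi(t)$.

## 5. Existence

From now on, constants are independent of $t$.

**The neck.** Choose a metric $g_i$ in the conformal class of $X_i$, with $g_0=|dy|^2$ on the coordinate ball and $g_1=|z|^{-4}|dz|^2$ near $\infty$. Fix $r_*$ so that the $2r_*$-balls about the $s_i$ are flat, trivialised and disjoint from the loops. Take $|x|$ and $\sqrt\lambda$ much smaller than $r_*$.

Identify $y=x+\lambda z$, and put
$$r_0=|y-x|,\qquad r_1=1/|z|=\lambda/r_0,\qquad r=\max(r_0,r_1).$$
The *neck* is $\{r<r_*\}$. On it, $r_0^{-2}g_0=r_1^{-2}g_1$ is the cylinder metric $g_{\rm cyl}$. Hence a $k$-form satisfies
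$$|\omega|_{g_i}=(\lambda/r_i^2)^k\,|\omega|_{g_j}.\tag{5}$$

Write $X_i(\eta)=X_i\setminus\{r_i<\eta\}$ and $Y_i=X_i(\sqrt\lambda/2)$, viewed as subsets of $X$. Let $g_q$ be the continuous metric equal to $g_i$ on $X_i(\sqrt\lambda)$. It equals $r^2g_{\rm cyl}$ on the neck and is uniformly equivalent to $g_i$ on $X_i(\sqrt\lambda/4)$. The diameter of $X$ and the length of $\ell$ are uniformly bounded in this metric. Write $\|\cdot\|_\infty$ for the sup norm in $g_q$.

Fix a cutoff $\beta$ equal to $1$ on $[0,r_*/2]$ and supported in $[0,r_*)$. Put $\beta_i=\beta(r_j)$ on the neck, extended by $1$ on $X_i(r_*)$ and by $0$ on $X_j(r_*)$. Thus $\beta_i$ is cut off at the *far* end of the neck, and $\|d\beta_i\|_\infty\le C$.

Let $\chi_0+\chi_1=1$ be fixed smooth functions of $r_0/\sqrt\lambda$, with $\chi_i$ supported in $Y_i$. Then $\beta_i\chi_i=\chi_i$ and $\|d\chi_i\|_\infty\le C\lambda^{-1/2}$.

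**Splicing.** Let $A_i$ be any connections on $P_i$, with connection forms $\alpha_i$ near $s_i$. Define $A_0\#A_1$ on $P_{\rho,q}$ to be $A_i$ on $X_i(r_*)$ and $\beta_0\alpha_0+\beta_1\alpha_1$ on the neck, where the trivialisations are matched by $\rho$.

Put $E=F^+_{A_0\#A_1}-\beta_0F^+_{A_0}-\beta_1F^+_{A_1}$. Then
$$F^+_{A_0\#A_1}=\sum_i\beta_i\,\big(F^+_{A_i}+\chi_iE\big).\tag{6}$$
The form $E$ is supported in the neck, and on $Y_i$ it is
$$E=\big(d\beta_j\wedge\alpha_j+(\beta_j^2-\beta_j)\,\alpha_j\wedge\alpha_j+\beta_j[\alpha_i\wedge\alpha_j]\big)^+ .$$
Every term contains $\alpha_j$. For $\alpha_0,\alpha_1$ bounded in $C^0$, (5) therefore gives $|E|_{g_i}\le C\lambda/r_i^2$. Integrating,
$$\|\chi_iE\|_{L^p(X_i)}\le C_p\lambda^{2/p}\qquad(p>2).\tag{7}$$

Similarly,
$$|\tau(A_0\#A_1)-\tau(A_0,A_1,\rho,x)|\le C\sqrt\lambda .\tag{8}$$
Indeed, splicing deletes two segments of length $\sqrt\lambda$ from the path. It also adds terms of $L^1$ norm at most $C\int_{\sqrt\lambda}^\infty\lambda r^{-2}dr$. The same reasoning gives (7) and (8) for the first derivatives in $(\alpha_0,\alpha_1)\in C^0$.

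**Proposition 2.** *For small $\delta,\lambda_0$ and each $t\in T$, there are smooth forms $a_i$ on $X_i$ such that $\gamma(t)=(A_0+a_0)\#(A_1+a_1)$ is ASD and*
$$\Phi_q(\gamma(t))=\Phi(t).\tag{9}$$
*They satisfy $\|a_i\|_{W^{1,p}}\le C_p\lambda^{2/p}$ for $8\le p<\infty$. The map $\gamma$ is $C^1$ in every $W^{k,8}$ norm. If $t_n$ tends to a boundary point of $\bar T$, then $\gamma(t_n)$ converges to that point, both in $\bar{\mathcal A}$ and along $q_n$.*

*Proof.* For $a=(a_0,a_1)\in W^{1,8}(X_0)\oplus W^{1,8}(X_1)$, put $A_i'=A_i+a_i$. Consider the system
$$F^+_{A_i'}+\chi_iE(A_0',A_1')=0,\qquad\Phi_i(A_i')-\Phi_i(A_i)=0,\qquad\log\big(\tau_t^{-1}\,\tau(A_0'\#A_1')\big)=0 .$$
The subtraction is in a fixed chart of $N_i$. By (6), a solution gives an ASD connection satisfying (9).

Write the system as $\mathcal F(t,a)=0$. The map $\mathcal F$ takes values in $Z^0$, where
$$Z^k=\bigoplus_i\big(W^{k,8}(X_i;\Lambda^+\otimes\operatorname{ad}P_i)\oplus V_i\big)\oplus\mathfrak g .$$
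At $\lambda=0$, define $\mathcal F$ using $E=0$ and the unglued $\tau$. There $\mathcal F(t,0)=0$, and $D_a\mathcal F$ is norm-continuous in $(t,a)$ because $W^{1,8}\subset C^{0,1/2}$. By (7) and (8), passing to $\lambda>0$ changes $\mathcal F$ and $D_a\mathcal F$ by $O(\lambda^{1/4})$.

*A right inverse.* At $t=(B_0,B_1,\rho,0,0)$ and $a=0$, the derivative $D_a\mathcal F$ consists of $L_0$, $L_1$ and the integral (1). Let $\psi$ be a cutoff supported near $s_0$, with $\psi(s_0)=1$. The forms $d_{B_0}(\psi v)$, for $v\in\mathfrak g$, lie in $\ker L_0$ and give that integral every value. Correcting $R_0\oplus R_1$ by these forms gives a right inverse $R_\rho$. It is smooth in $\rho$ and maps $Z^k$ to $W^{k+1,8}$.

*The contraction.* Write $\mathcal F(t,R_\rho w)=w+K(t,w)$. Since $\mathrm{Gl}$ is compact, for small $\delta,\lambda_0$ we have
$$\|D_wK\|\le\tfrac12\ \text{ on a fixed ball in }Z^0,\qquad\|K(t,0)\|\le C\lambda^{1/4}.$$
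So $w=-K(t,w)$ has a unique solution in that ball, of norm $O(\lambda^{1/4})$. Put $a=R_\rho w$.

*Regularity.* The expression $K$ contains no derivatives of $a$. Thus $w=-K(t,w)$, (7) and (F2) give the $W^{1,p}$ bound. For the same reason, $K(t,\cdot)$ maps $Z^k$ to $Z^{k+1}$, so $w$ is smooth.

For $\lambda>0$ and $k\ge1$, the map $K$ is jointly $C^1$ from $T\times Z^k$ to $Z^k$ near the solution. Indeed, differentiating in $q$ costs one derivative of $a$, and $R_\rho$ gains one. On $Z^k$, the operator $1+D_wK$ is injective and is the identity plus a compact operator, so it is invertible. The implicit function theorem makes $w(t)$, and hence $\gamma(t)$, a $C^1$ function in every Sobolev norm. No uniformity in $\lambda$ is needed here.

*The limit.* On compact subsets of the punctured $X_i$, the other summand is pulled back by a map of scale $\lambda$. Its contribution is therefore $O(\lambda)$ in $W^{1,p}$ for $p\ge8$. With $a_i\to0$, this gives (a) for every $p$. Equation (9) gives (b), and the energy is always $e_0+e_1$. ∎

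## 6. Uniqueness

Put $B=B_0\#B_1$ and $\kappa=|x|+\sqrt\lambda\log(1/\lambda)$. The connection form of $B_j$ vanishes at $s_j$, so (5) gives
$$|B-B_i|_{g_q}\le C\kappa\ \text{ on }X_i(\sqrt\lambda/4),\qquad|B-B_i|_{g_q}\le C\ \text{ on the neck}.\tag{10}$$
In this section, $D\Phi_q$ denotes the derivative at $B$.

**Lemma 3.** *For every smooth $b\in\Omega^1(\operatorname{ad}P_{\rho,q})$, there is a smooth section $\xi$ vanishing at $o_0$ and $o_1$ such that*
$$\|b-d_B\xi\|_\infty\le C\theta,\qquad\text{where }\ \theta=\|d_B^+b\|_\infty+|D\Phi_q(b)|+\kappa\|b\|_\infty .$$

*Proof.* Normalise $\|b\|_\infty=1$. We may assume $\theta\le1$, since otherwise $\xi=0$ works.

*Each half.* Regard $\beta_ib$ as a form on $X_i$, and put $f=d^+_{B_i}(\beta_ib)$. By (10), we have $|f|_{g_i}\le C\theta$ on $X_i(\sqrt\lambda/4)$. The rest of the support of $f$ lies in $\lambda/r_*\le r_i\le\sqrt\lambda/4$. There $|f|_{g_j}\le C$, so $|f|_{g_i}\le C\lambda^2r_i^{-4}$ by (5).

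This last region is at $g_i$-distance at least $\sqrt\lambda/4$ from $Y_i$. The kernel bound in (F2) therefore gives
$$\sup_{Y_i}|Q_if|\le C\theta+C\lambda^{-3/2}\int_{\lambda/r_*}^{\sqrt\lambda/4}\lambda^2r^{-4}\,r^3\,dr\le C\theta+C\sqrt\lambda\log(1/\lambda)\le C\theta .$$

By (2),
$$\beta_ib-R_i\big(f,D\Phi_i(b)\big)=d_{B_i}\xi_i,\qquad \xi_i(o_i)=0.$$
The loops lie in $Y_i$, so (3) gives $|b-d_{B_i}\xi_i|\le C\theta$ on $Y_i$. Integrating from $o_i$ gives $|\xi_i|\le C$ there. By (10),
$$|b-d_B\xi_i|\le C\theta\quad\text{on }Y_i.\tag{11}$$

*Joining the halves.* Let $m$ be the point of $\ell$ where $r_0=r_1$. By (1), $|\int_\ell b|\le C\theta$. Integrating (11) along the two halves of $\ell$ shows that $v=\xi_0(m)-\xi_1(m)$ has $|v|\le C\theta$.

Replace $\xi_1$ by $\xi_1+\beta_0v$, with $v$ constant in the neck trivialisation. This preserves (11) and $\xi_1(o_1)=0$, and it makes $\xi_0(m)=\xi_1(m)$.

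The shell $Y_0\cap Y_1$ has diameter $O(\sqrt\lambda)$, so (11) now gives $|\xi_0-\xi_1|\le C\theta\sqrt\lambda$ on it. Put $\xi=\chi_0\xi_0+\chi_1\xi_1$. Then
$$b-d_B\xi=\sum_i\chi_i\,(b-d_B\xi_i)-d\chi_0\,(\xi_0-\xi_1)=O(\theta).\qquad∎$$

**Proposition 4.** *There is $\varepsilon>0$ with the following property. Let $\kappa<\varepsilon$, and let $A,A'$ be smooth ASD connections on $P_{\rho,q}$ with*
$$\|A-B\|_\infty<\varepsilon,\qquad\|A'-A\|_\infty<\varepsilon,\qquad\Phi_q(A')=\Phi_q(A).$$
*Then $A$ and $A'$ are gauge equivalent.*

*Proof.* Put $b=A'-A$. Subtracting the ASD equations gives $\|d_B^+b\|_\infty\le C\varepsilon\|b\|_\infty$. All our paths have bounded $g_q$-length, so $\Phi_q$ has uniformly bounded second derivative near $B$. Hence $|D\Phi_q(b)|\le C\varepsilon\|b\|_\infty$.

Lemma 3 gives $\xi$ with $\|b-d_B\xi\|_\infty\le C\varepsilon\|b\|_\infty$. Since the diameter is bounded, $\|\xi\|_\infty+\|d_B\xi\|_\infty\le C\|b\|_\infty$. Therefore
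$$e^\xi\cdot A'-A=b-d_B\xi+O(\varepsilon\|b\|_\infty).$$
For small $\varepsilon$, this has norm at most $\frac12\|b\|_\infty$.

The transformation $e^\xi$ fixes both frames, so $e^\xi\cdot A'$ satisfies the same hypotheses as $A'$. Iterate. The successive sections $\xi$ decrease geometrically in $C^1$, so the product of their exponentials converges in $C^1$. Its limit $u$ satisfies $u\cdot A'=A$, and it is smooth because $A$ and $A'$ are. ∎

## 7. Bubbling sequences are uniformly close

The identifications in (a) give the terms of a convergent sequence frames at $o_0$ and $x_n$.

**Lemma 5.** *Let $A^n,\tilde A^n$ be sequences in $M$ that converge along the same $q_n$ to the same limit, with $\tau(A^n)=\tau(\tilde A^n)$. For every $\varepsilon>0$ and all large $n$, there is a frame-preserving bundle isomorphism $u$ with $\|u\cdot\tilde A^n-A^n\|_\infty<\varepsilon$.*

*Proof. Decay.* Let $f=|F|_{g_{\rm cyl}}$, for either sequence. The total energy is $e_0+e_1$. So by (a), the energy in $\{r\le\eta\}$ is arbitrarily small for small $\eta$ and large $n$.

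By (F3) and (F4), we can fix $\eta_0$ such that, for large $n$, on $\{r\le\eta_0\}$ we have
$$f\le1,\qquad\Delta f\ge\tfrac{16}9f\ \text{ wherever }f>0 .$$
The function $\varphi=\eta_0^{-4/3}(r_0^{4/3}+r_1^{4/3})$ satisfies $\Delta\varphi=\frac{16}9\varphi$ and is at least $1$ on the boundary. Thus $f-\varphi$ has no positive maximum, and $f\le Cr^{4/3}$.

*A gauge on the neck.* On the middle sphere $r=\sqrt\lambda$, take radial gauges on two overlapping caps, agreeing at one point. Patching them gives a connection form with $|\alpha|_{g_{\rm cyl}}\le C\lambda^{2/3}$.

Extend this trivialisation by parallel transport along the cylinder. If $s$ is the cylinder coordinate, then $\partial_s\alpha=F(\partial_s,\cdot)$. Hence $|\alpha|_{g_{\rm cyl}}\le Cr^{4/3}$, that is, $|\alpha|_{g_q}\le Cr^{1/3}$.

Comparing the trivialisations for the two sequences gives an isomorphism $v_n$ over $\{r\le\eta_0\}$. It is parallel along $\ell$ and satisfies $|\nabla v_n|_{g_q}\le Cr^{1/3}$. We may prescribe its value at one point.

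*Patching.* Since $\tau(A^n)=\tau(\tilde A^n)$, there is a parallel isomorphism $w_n$ over $\ell$ that preserves both frames. Choose $v_n$ to agree with $w_n$ along $\ell$.

Fix a small $\eta<\eta_0/2$. Condition (a) gives frame-preserving isomorphisms $u_n$ over $X_0(\eta)\sqcup X_1(\eta)$ with $\nabla u_n\to0$ uniformly. Integrating from $o_0$ and $o_1$ shows that $u_n-w_n\to0$ along the corresponding parts of $\ell$.

For large $n$, we can therefore patch $u_n$ and $v_n$ on the two shells $\eta\le r_i\le2\eta$, with $\theta=C\eta^{1/3}$. The result has $\|\nabla u\|_\infty\le C\eta^{1/3}$, with $C$ independent of $\eta$. Choose $\eta$ to make this less than $\varepsilon$. ∎

## 8. Proof of the theorem

Choose $\delta,\lambda_0$ so that Proposition 2 holds for a slightly larger $\delta$, with $\kappa<\varepsilon$ and $\|\gamma(t)-B\|_\infty<\varepsilon$ throughout. Every sequence $t_n\in T$ with $\lambda_n\to0$ then has a subsequence converging in the larger parameter space. The connections $\gamma(t_n)$ converge to the same limit.

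For a connection $A$ over $X$, put $c_A(q)=\hat c(q^*A)$ wherever this is defined. It is gauge invariant, and (9) gives
$$c_{\gamma(t)}(q)=\mathbf 1.\tag{12}$$

**Step 1: solving for centre and scale.** Suppose $A^n$ converges along $q_n$, with bubble in $S_1^\diamond(\delta_*)$. By (F3) and (4), the maps $h\mapsto c_{A^n}(q_nh)$ converge in $C^1$ near $\mathbf 1$ to $h\mapsto h^{-1}$. For large $n$, they are therefore embeddings of a fixed neighbourhood of $\mathbf 1$. They take the value $\mathbf 1$ at points $h_n\to\mathbf 1$.

Apply this to sequences $\gamma(t_n)$ with $\lambda_n\to0$. It follows that, for small $\lambda_0$, the derivative of $c_{\gamma(t)}$ at $q$ is invertible for every $t\in T$.

**Step 2: the class $[\gamma(t)]$ determines $q$ when $\lambda_0$ is small.** Otherwise there are convergent sequences $t_n,t_n'$ with
$$\lambda_n,\lambda_n'\to0,\qquad q_n\ne q_n',\qquad[\gamma(t_n)]=[\gamma(t_n')].$$
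Their common energy measure tends to $|F_{A_0}|^2\,d\mathrm{vol}+e_1\delta_x$. So the limiting centres agree.

Choose a ball $D\subset\mathbb R^4$ containing more than $\frac23$ of the energy of each limiting bubble, $A_1$ and $A_1'$. The union of $q_nD$ and $q_n'D$ has energy at most $e_1+o(1)$. Hence their intersection has energy at least $e_1/4$ for large $n$.

The energy density is $O(\lambda_n^{-4})$ on the first ball and $O((\lambda_n')^{-4})$ on the second. So the balls meet and have comparable radii. Thus a subsequence of $q_n^{-1}q_n'$ converges to some $h$.

The connections $h^*A_1$ and $A_1'$ have the same energy density, and both $A_1,A_1'$ are centred. Hence $h=\mathbf 1$. Now (12) and the injectivity in Step 1 give $q_n=q_n'$ for large $n$, a contradiction.

**Step 3: the fibres are the $\Gamma$-orbits.** Suppose an isomorphism takes $\gamma(t)$ to $\gamma(t')$. By Step 2, $q=q'$. Let $\sigma_i\in G$ be its value at $o_i$. By (9),
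$$H_i(A_i')=\sigma_iH_i(A_i)\sigma_i^{-1},\qquad\tau_{t'}=\sigma_1\tau_t\sigma_0^{-1}.$$
Lemma 1 gives $\sigma_i\in\Gamma_i$ and $A_i'=\sigma_i\cdot A_i$. Given the other data, $\tau$ determines $\rho$. So $t'=\sigma t$. The same argument applies on the boundary.

Conversely, $\sigma\in\Gamma$ induces an isomorphism of glued bundles that commutes with splicing. Thus $\sigma\cdot\gamma(t)$ and $\gamma(\sigma t)$ are $O(\lambda^{1/4})$ apart in sup norm and have the same $\Phi_q$. By Proposition 4 they are gauge equivalent.

**Step 4: assertions 1 and 3.** Suppose $\gamma(t)=\gamma(t')$, possibly after identifying the bundles with the same $\rho$. Then $\rho=\rho'$, and $q=q'$ by Step 2. Now (9) and Lemma 1 give $A_i=A_i'$.

Suppose $d\gamma(\dot t)=0$. Then $\dot\rho=0$. Differentiating (12) gives $\dot q=0$ by Step 1. Differentiating (9) then gives $\dot A_i=0$ by Lemma 1. So $\gamma$ is an injective $C^1$ immersion.

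Decrease $\delta$ and $\lambda_0$ once more. The extension of $\gamma$ is then continuous and injective on the compact closure of $\bar T$. Limits in $\bar{\mathcal A}$ are unique, so it is a homeomorphism onto its image. This proves assertion 3 and the first part of assertion 1.

If bundles with different $q$ are identified, note that $\gamma(t_n)$ cannot converge in $W^{1,p}$ when $\lambda_n\to0$, because its curvature concentrates. The same compactness argument then proves the rest of assertion 1.

Over a closed ball in $\mathrm{Gl}$, one can also identify the bundles for different $\rho$ by isomorphisms equal to the identity outside the neck. These preserve the frames, so the $\tau$-component of (9) recovers $\rho$ and $\dot\rho$. The argument above then gives an embedding into a single $\mathcal A(P)$.

**Step 5: assertions 2 and 4.** The map $\bar T\to\widehat M$ is continuous, and its fibres are the $\Gamma$-orbits. To prove it open, it suffices to show the following.

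> Every sequence in $\widehat M$ converging to $[\gamma(t)]$, with $t\in\bar T$, is eventually of the form $[\gamma(t_n)]$ with $t_n\to t$.

For sequences of boundary points, this is (F1). So consider smooth connections $A^n$ representing points of $M$. We first find $q_n\to(x,\lambda)$ and frames such that
$$c_{A^n}(q_n)=\mathbf 1,\qquad\Phi_{q_n}(A^n)\to\Phi(t).\tag{13}$$

If $\lambda>0$, we may assume $A^n\to\gamma(t)$ smoothly. Then (13) follows from (9), (12) and the invertibility in Step 1.

If $\lambda=0$, the sequence converges along some $q_n$. Replace $q_n$ by $q_nh_n$, with $h_n\to\mathbf 1$ as in Step 1. This preserves (a), and we check that it preserves (b). The old and new segments $\ell$ span a triangle of width $o(\lambda_n)$. On it $|F_{A^n}|_{g_0}\le C(\lambda_n+r_0)^{-2}$, by (a), (F3) and the bound $f\le1$ in the proof of Lemma 5. The integral of $|F_{A^n}|$ over the triangle therefore tends to $0$, so the holonomy around it tends to $1$. Transport along its short side also tends to $1$, by (a). Thus (b) persists and (13) holds.

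Now $G\times S_i(\delta_*)\to N_i$ is a submersion. So after changing the frames by elements tending to $1$, the first two components of $\Phi_{q_n}(A^n)$ are $H_i(A_i^n)$, where $A_i^n\to A_i$ in the slices. By (13), $A_1^n$ is centred. The third component determines a unique $\rho_n$, and $\rho_n\to\rho$. We have found $t_n\to t$ with
$$\Phi_{q_n}(A^n)=\Phi(t_n)=\Phi_{q_n}(\gamma(t_n)).$$

For large $n$, a frame-preserving isomorphism brings $A^n$ within $\varepsilon$ of $\gamma(t_n)$ in sup norm. For $\lambda>0$, this holds because both sequences, with their frames, tend to $\gamma(t)$. For $\lambda=0$, it is Lemma 5. Proposition 4 now gives $[A^n]=[\gamma(t_n)]$.

Finally, suppose a sequence satisfies only (a). Every subsequence has a further subsequence satisfying (b) for some $\rho$, and that subsequence eventually lies in the image. So the image is also open when $\rho$ is forgotten on the boundary. ∎
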